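\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cb}{\mathbb{C}^{1,2}_b}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The functional It\^o formula]
{The functional It\^o formula by differentiation of the remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the It\^o formula of Cont and Fourni\'e for
functionals of a continuous semimartingale and of the density of its
quadratic variation, under their original hypotheses. Once the horizontal
and stochastic integrals are subtracted from the functional, the remainder
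is a Lipschitz function of time, and its left derivative can be read off
from Taylor's formula. The argument takes place on a deterministic grid. It
needs no stopping times, no localization and no weak convergence of
measures, and it does not assume the classical It\^o formula.
\end{abstract}

\maketitle

\section{Introduction}

It\^o's formula describes the evolution of a smooth function of the current
value of a semimartingale $X$. Many quantities met in applications depend
instead on the whole past of $X$ and of its quadratic variation
$[X](t)=\int_0^tA(u)\,du$. They have the form
\[
Y(t)=F_t(X_t,A_t),
\]
where $X_t$ and $A_t$ are the paths of $X$ and $A$ on $[0,t]$.
Dupire~\cite{dupire} discovered that It\^o's formula extends to
functionals of the path of $X$ if the partial derivatives are replaced by a
\emph{horizontal} derivative $\D F$ and a \emph{vertical} derivative
$\nabla_xF$. Cont and Fourni\'e \cite[Theorem~4.1]{CF13} proved the formula
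for functionals which also depend on $A$, and built their martingale
representation results on it. Their theorem is the subject of this paper.

Two features of that theorem call for care. The process $A$ is only cadlag,
and need not be a semimartingale. Also, $\nabla_x^2F$ is only
left-continuous, so Taylor remainders cannot be controlled by uniform
continuity. The proof in~\cite{CF13} discretizes both $X$ and $A$ along
stopping times which capture the large jumps of $A$, with the help of three
auxiliary lemmas. It then applies the classical It\^o formula, on each
interval, to a function depending on the past, and ends with a
localization. The pathwise proof in \cite[Theorem~3]{CF10}, which follows
F\"ollmer~\cite{follmer}, is the closest to ours. It uses Taylor's formula
and partitions which exhaust the jumps of the second path. The second-order
sums and the Taylor remainders are then handled by a separate lemma on
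integrals of varying functions against vaguely convergent measures.

Other approaches change the setting. Levental, Schroder and
Sinha~\cite{LSS} obtain short proofs for functionals of a semimartingale by
modifying Dupire's framework. Oberhauser~\cite{oberhauser} assumes
convergence in probability along step approximations. Mania and
Tevzadze~\cite{MT}, following Chitashvili, assume that the first space
derivative itself satisfies a change of variable formula.

We keep the hypotheses of~\cite{CF13} and make two observations. The first
(Lemma~\ref{lem:horizontal}) is that $F$ is the integral of $\D F$ on any
interval where the \emph{first} path is constant, however the second path
behaves. Hence $A$ need not be discretized along with $X$, and the grid
$iT/n$ suffices. The second is that no limit theorem is needed for the
weighted second-order sums. They converge because all the other terms do.
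A single inequality, \eqref{eq:key} below, shows both that their limit is
Lipschitz in time and that its left derivative at $s$ is
$\frac12\tr(\nabla_x^2F_s\,A(s-))$. Since $s$ is fixed in this
computation, left-continuity at one point is all that is used. The formula
(Theorem~\ref{thm:ito}) then follows from the fundamental theorem of
calculus, and it yields the martingale representation for regular
functionals (Corollary~\ref{cor:mrt}).

The other ingredients are borrowed. The splitting of increments into
horizontal and vertical parts is Dupire's. The step approximation of $X$,
and the use of dominated convergence for the first-order terms, come
from~\cite{CF10,CF13}. Studying the finite variation term as a remainder is
familiar from Meyer's treatment of convex functions of
semimartingales~\cite{meyer}; see Bouchard and Tan
\cite[Appendix~A]{BT} for a path-dependent version. No result of these
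papers is used below.

\section{Nonanticipative functionals of a semimartingale}

\subsection{The underlying process}
Let $X$ be a continuous $\R^d$-valued semimartingale on $[0,T]$, on a
filtered probability space $(\Omega,\mathcal F,\mathcal F_t,\mathbb P)$
satisfying the usual hypotheses. As in~\cite{CF13}, its matrix of quadratic
covariations is
\begin{equation}\label{eq:A}
[X](t)=\int_0^tA(u)\,du,
\end{equation}
where $A$ is cadlag with values in the set $S_d^+$ of positive semidefinite
$d\times d$ matrices. Being the right derivative of $[X]$, the process $A$
is adapted on $[0,T)$. We write $|\cdot|$ for the Euclidean norm of a vector
and the operator norm of a matrix.

We use two standard facts about stochastic integration. Neither depends on
It\^o's formula.
\begin{itemize}
\item[(S1)] \emph{Quadratic variation}
\cite[Chapter~II, Theorems~22 and~23]{protter}. With $t_i=iT/n$,
\[
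\sum_{i<n}\bigl(X(t_{i+1}\wedge t)-X(t_i\wedge t)\bigr)
\bigl(X(t_{i+1}\wedge t)-X(t_i\wedge t)\bigr)^{\top}\longrightarrow[X](t)
\]
uniformly in $t\in[0,T]$, in probability.
\item[(S2)] \emph{Dominated convergence}
\cite[Chapter~IV, Theorem~32]{protter}. If predictable processes $H^n$
converge pointwise to $H$ on $(0,t]$, and $\sup_n|H^n|$ has bounded paths
on $[0,t]$, then $\int_0^\cdot H^n\cdot dX\to\int_0^\cdot H\cdot dX$
uniformly on $[0,t]$, in probability.
\end{itemize}
The bound in (S2) may depend on $\omega$, because a predictable process
with bounded paths is integrable with respect to any continuous
semimartingale.

\subsection{Functionals and their continuity}
For a path $x$, let $x(t)$ be its value at $t$ and $x_t$ its restriction to
$[0,t]$. Let $x_{t-}$ be the path $x_t$ with its final value replaced by
$x(t-)$. Spaces of cadlag paths are denoted by $D$.

\begin{definition}[Nonanticipative functional]\label{def:functional}
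A nonanticipative functional is a family of maps
\[
F_t:D([0,t],\R^d)\times D([0,t],S_d^+)\to\R,\qquad 0\le t<T,
\]
each measurable for the $\sigma$-algebra generated by the coordinates.
\end{definition}

For paths defined beyond $t$ we abbreviate $F_t(x_t,v_t)$ to $F_t(x,v)$.
It is a standing assumption in~\cite{CF13} that $F_t$ ignores the final
value of its second argument:
\begin{equation}\label{eq:pred}
F_t(x_t,v_t)=F_t(x_t,v_{t-}),\qquad 0<t<T.
\end{equation}
The distance between a pair $(x,v)$ defined on $[0,t]$ and a pair $(x',v')$
defined on $[0,r]$, $r\le t$, is
\[
d_\infty\bigl((x,v),(x',v')\bigr)=t-r+
\sup_{u\le t}\bigl(|x(u)-x'(u\wedge r)|+|v(u)-v'(u\wedge r)|\bigr).
\]

\begin{definition}[Continuity and boundedness]
A nonanticipative functional $F$ is
\begin{itemize}
\item \emph{continuous at fixed times} if each $F_t$ is continuous for the
supremum norm;
\item \emph{left-continuous} if, for each $t$ and each $(x,v)$ defined on
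$[0,t]$, we have $F_r(x',v')\to F_t(x,v)$ as
$d_\infty((x,v),(x',v'))\to0$ with $r\le t$;
\item \emph{boundedness-preserving} if, for each $t<T$ and $R>0$, the
values $F_u(x,v)$ with $u\le t$, $\sup|x|\le R$ and $\sup|v|\le R$ form a
bounded set.
\end{itemize}
\end{definition}

Taking $r=t$ shows that left-continuity implies continuity at fixed times.

\section{Pathwise derivatives}

\subsection{Regular functionals}

\begin{definition}[Horizontal and vertical derivatives]
For $(x,v)$ defined on $[0,t]$, the horizontal derivative is
\[
\D_tF(x,v)=\lim_{h\downarrow0}
\frac{F_{t+h}\bigl(x(\cdot\wedge t),v(\cdot\wedge t)\bigr)-F_t(x,v)}{h}.
\]
The vertical derivative $\nabla_xF_t(x,v)$ is the gradient at $e=0$ of
$e\mapsto F_t(x+e1_{\{t\}},v)$, $e\in\R^d$, and
$\nabla_x^2F=\nabla_x(\nabla_xF)$.
\end{definition}

\begin{definition}[The class $\Cb$]
A nonanticipative functional $F$ belongs to $\Cb$ if these derivatives
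exist everywhere and
\begin{itemize}
\item $F$, $\nabla_xF$ and $\nabla_x^2F$ are left-continuous;
\item $\D F$ is continuous at fixed times;
\item $\D F$, $\nabla_xF$ and $\nabla_x^2F$ are boundedness-preserving.
\end{itemize}
\end{definition}

As limits of difference quotients, $\nabla_xF$ and $\nabla_x^2F$ inherit
from $F$ both \eqref{eq:pred} and the measurability in
Definition~\ref{def:functional}.

\begin{example}[A discontinuous second derivative]\label{ex:square}
Let $d=1$ and $0<a<T$. The functional $F_t(x,v)=(x(t)-x(t\wedge a))^2$ is
in $\Cb$, with $\D F=0$ and $\nabla_x^2F_t=2\cdot1_{\{t>a\}}$.
\end{example}

\subsection{Horizontal increments}
The definition of $\D F$ freezes both paths. To integrate it, freezing the
first is enough.

\begin{lemma}\label{lem:horizontal}
Let $F\in\Cb$ satisfy \eqref{eq:pred}, let $0\le a\le b<T$, and let $(x,v)$
be cadlag on $[0,b]$ with $x$ constant on $[a,b]$. Then
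$u\mapsto\D_uF(x,v)$ is bounded and measurable on $[a,b]$, and
\begin{equation}\label{eq:horizontal}
F_b(x,v)-F_a(x,v)=\int_a^b\D_uF(x,v)\,du.
\end{equation}
\end{lemma}

\begin{proof}
Let $a<b$, and suppose first that $v$ is constant on $[a,b)$. By
\eqref{eq:pred} we may take it constant on $[a,b]$. Then
$u\mapsto F_u(x,v)$ is left-continuous on $(a,b]$ and has the bounded right
derivative $\D_uF(x,v)$ on $[a,b)$. It is therefore continuous, hence
Lipschitz by the mean value inequality, hence the integral of its right
derivative.

By additivity, the lemma holds whenever $v$ is a cadlag step function. Any
cadlag $v$ is a uniform limit of such functions, with values among those of
$v$ \cite[Section~12, Lemma~1]{billingsley}. Since $F$ and $\D F$ are
continuous at fixed times, the conclusion passes to the limit by bounded
convergence.
\end{proof}

\section{The functional It\^o formula}

The following is Theorem~4.1 of~\cite{CF13}.

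\begin{theorem}\label{thm:ito}
Let $F\in\Cb$ satisfy \eqref{eq:pred}. Almost surely, for all $t\in[0,T)$,
\begin{equation}\label{eq:ito}
\begin{split}
F_t(X_t,A_t)-F_0(X_0,A_0)={}&\int_0^t\D_uF(X_u,A_u)\,du
+\int_0^t\nabla_xF_u(X_u,A_u)\cdot dX(u)\\
&+\frac12\int_0^t\tr\bigl(\nabla_x^2F_u(X_u,A_u)\,d[X](u)\bigr).
\end{split}
\end{equation}
In particular, $Y(t)=F_t(X_t,A_t)$ is a continuous semimartingale on
$[0,T)$.
\end{theorem}

\begin{proof}
For $n\ge1$ put $t_i=iT/n$ and $\delta_i=X(t_{i+1})-X(t_i)$; we mostly omit
$n$ from the notation. Let $X^n$ be the step path equal to $X(t_{i+1})$ on
$[t_i,t_{i+1})$. For $\theta\in[0,1]$, let $\xi_i^\theta$ be the path on
$[0,t_i]$ given by
\[
\xi_i^\theta=X^n\ \text{ on }[0,t_i),\qquad
\xi_i^\theta(t_i)=X(t_i)+\theta\delta_i.
\]
For each $\omega$, the hypotheses on $F$ have two consequences.
\begin{itemize}
\item[(B)] For each $t<T$, the quantities $\D_uF(X^n,A)$,
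$\nabla_xF_{t_i}(\xi_i^\theta,A)$ and $\nabla_x^2F_{t_i}(\xi_i^\theta,A)$
are bounded uniformly in $n$, $\theta$ and $u,t_i\le t$.
\item[(L)] Let $G$ be $\nabla_xF$ or $\nabla_x^2F$. For each $s\in(0,T)$
and $\varepsilon>0$ there is $\eta\in(0,s)$ such that
\[
|G_{t_i}(\xi_i^\theta,A)-G_s(X,A)|\le\varepsilon
\quad\text{whenever } T/n<\eta,\ \ s-\eta<t_i\le s,\ \ \theta\in[0,1].
\]
\end{itemize}
Property (B) holds because $A$ is bounded and the paths $X^n$,
$\xi_i^\theta$ are bounded by $\sup|X|$. Property (L) is the
left-continuity of $G$ at $(X_s,A_{s-})$, combined with \eqref{eq:pred}.
Indeed, if $w$ is the modulus of continuity of $X$, then
\[
d_\infty\bigl((X_s,A_{s-}),(\xi_i^\theta,A_{t_i-})\bigr)
\le\eta+2w(\eta)+\sup_{u,u'\in(s-\eta,s)}|A(u)-A(u')|,
\]
and this tends to $0$ with $\eta$ because $A$ has a left limit at $s$.

\medskip
\emph{Step 1: expansion along the step path.}
We have $\xi_0^0=X_0$ and $\xi_i^1=X^n_{t_i}$, and $\xi_{i+1}^0$ is the
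constant extension of $\xi_i^1$ to $[0,t_{i+1}]$. So
Lemma~\ref{lem:horizontal} gives
\[
F_{t_{i+1}}(\xi_{i+1}^0,A)-F_{t_i}(\xi_i^1,A)
=\int_{t_i}^{t_{i+1}}\D_uF(X^n,A)\,du\qquad(t_{i+1}<T).
\]
For $t_k\le t<t_{k+1}$ it likewise gives
$F_t(X^n,A)-F_{t_k}(\xi_k^1,A)=\int_{t_k}^t\D_uF(X^n,A)\,du$.
Taylor's formula for the $C^2$ function
$\theta\mapsto F_{t_i}(\xi_i^\theta,A)$ reads
\[
F_{t_i}(\xi_i^1,A)-F_{t_i}(\xi_i^0,A)
=H_i\cdot\delta_i+\tfrac12\,\delta_i^\top\Gamma_i\delta_i,
\]
where $H_i=\nabla_xF_{t_i}(\xi_i^0,A)$ and
$\Gamma_i=\nabla_x^2F_{t_i}(\xi_i^{\theta_i},A)$ for some
$\theta_i\in[0,1]$. (We use $\Gamma_i$ only path by path, so $\theta_i$
need not be measurable.) Adding these identities, we get, for all $t<T$,
\begin{equation}\label{eq:discrete}
F_t(X^n,A)-F_0(X,A)-\int_0^t\D_uF(X^n,A)\,du
-\sum_{t_i\le t}H_i\cdot\delta_i
=\frac12\sum_{t_i\le t}\delta_i^\top\Gamma_i\delta_i.
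\end{equation}

\emph{Step 2: the limit of the left-hand side.}
The path $\xi_i^0$ involves only $X(t_0),\dots,X(t_i)$. Hence $H_i$ is
$\mathcal F_{t_i}$-measurable and $H^n=\sum_iH_i1_{(t_i,t_{i+1}]}$ is
predictable. By (L), $H^n(s)\to\nabla_xF_s(X,A)$ for every $s\in(0,T)$. So
this limit is predictable and, by (B), has bounded paths on $[0,t]$ for
$t<T$. The same reasoning applies to $\nabla_x^2F_s(X,A)$.

By (B) we may apply (S2) to $H^n$. Pass to a subsequence along which the
convergences in (S1) and (S2) hold almost surely, locally uniformly on
$[0,T)$, and fix an $\omega$ for which they do. Evaluate them at the first
grid point strictly after $t$. As the limits are continuous, we find that
for all $t<T$
\begin{equation}\label{eq:sums}
\sum_{t_i\le t}H_i\cdot\delta_i\to\int_0^t\nabla_xF_u(X,A)\cdot dX(u),
\qquad
\sum_{t_i\le t}\delta_i\delta_i^\top\to\int_0^tA(u)\,du.
\end{equation}
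Moreover $X^n\to X$ uniformly. By continuity at fixed times and bounded
convergence, the left-hand side of \eqref{eq:discrete} therefore tends to
\[
V(t):=F_t(X,A)-F_0(X,A)-\int_0^t\D_uF(X,A)\,du
-\int_0^t\nabla_xF_u(X,A)\cdot dX(u).
\]

\emph{Step 3: differentiation of the remainder.}
Let $0\le r<s<T$. By Step~2,
$V(s)-V(r)=\lim_n\frac12\sum_{r<t_i\le s}\delta_i^\top\Gamma_i\delta_i$.
For any $d\times d$ matrix $M$ we have
$|\delta_i^\top\Gamma_i\delta_i-\tr(M\delta_i\delta_i^\top)|
\le|\Gamma_i-M|\tr(\delta_i\delta_i^\top)$, so \eqref{eq:sums} yields
\begin{equation}\label{eq:key}
\Bigl|V(s)-V(r)-\frac12\int_r^s\tr\bigl(MA(u)\bigr)\,du\Bigr|
\le\frac12\Bigl(\limsup_n\max_{r<t_i\le s}|\Gamma_i-M|\Bigr)
\int_r^s\tr A(u)\,du.
\end{equation}

Take $M=0$. Then (B) shows that $V$ is Lipschitz on $[0,t]$ for every
$t<T$.

Now fix $s$ and take $M=\nabla_x^2F_s(X,A)$. By (L), the $\limsup$ in
\eqref{eq:key} tends to $0$ as $r\uparrow s$. Dividing by $s-r$, we obtain
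\[
\lim_{r\uparrow s}\frac{V(s)-V(r)}{s-r}
=\frac12\tr\bigl(\nabla_x^2F_s(X,A)\,A(s-)\bigr).
\]
A Lipschitz function is the integral of its almost everywhere derivative.
Since $V(0)=0$, and $A(s-)=A(s)$ for all but countably many $s$,
\[
V(t)=\frac12\int_0^t\tr\bigl(\nabla_x^2F_s(X,A)\,A(s)\bigr)\,ds,
\]
which is \eqref{eq:ito}. Finally,
$Y-\int_0^\cdot\nabla_xF_u(X,A)\cdot dX(u)$ is adapted, and by
\eqref{eq:ito} its paths are locally Lipschitz. Hence $Y$ is a continuous
semimartingale.
\end{proof}

\begin{remark}
Assumption \eqref{eq:A} is a convenience for the method. Formula
\eqref{eq:ito} holds for any continuous semimartingale $X$ and any adapted
cadlag $S_d^+$-valued process $A$. Indeed, the proof up to \eqref{eq:key}
is unchanged, with $d[X](u)$ in place of $A(u)\,du$. Put $q=\tr[X]$ and
$R=V-\frac12\int_0^\cdot\tr(\nabla_x^2F_u(X,A)\,d[X](u))$. The integrand
here is left-continuous, by (L). So \eqref{eq:key} shows that $R$ is
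continuous and that, given $s>0$ and $\varepsilon>0$,
\[
|R(s)-R(r)|\le\varepsilon\,(q(s)-q(r))
\quad\text{for all $r<s$ close enough to $s$.}
\]
The least $r\in[0,t]$ with $|R(t)-R(r)|\le\varepsilon(q(t)-q(r))$ must
therefore be $0$. Letting $\varepsilon\to0$ gives $R(t)=0$.
\end{remark}

\begin{example}
For $F_t(x,v)=f(t,x(t))$ with $f\in C^{1,2}([0,T]\times\R^d)$, the argument
above is a proof of the classical It\^o formula.
\end{example}

\begin{example}
For the functional of Example~\ref{ex:square} and a Brownian motion $X$,
the remainder is $V(t)=(t-a)^+$. Its left derivative at $a$ equals
$\frac12\nabla_x^2F_a=0$, while its right derivative is $1$. This is why
Step~3 differentiates from the left.
\end{example}

\section{Martingale representation}

We conclude by recalling how the representation formula
\cite[Theorem~5.2]{CF13} follows.

\begin{corollary}\label{cor:mrt}
In the setting of Theorem~\ref{thm:ito}, suppose that $X$ and
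$Y(t)=F_t(X_t,A_t)$ are local martingales. Then, almost surely,
\begin{equation}\label{eq:mrt}
Y(t)=Y(0)+\int_0^t\nabla_xF_u(X_u,A_u)\cdot dX(u),\qquad 0\le t<T.
\end{equation}
\end{corollary}

\begin{proof}
The difference of the two sides is a continuous local martingale starting
at $0$. By \eqref{eq:ito} it has finite variation on each $[0,t]$, so it
vanishes.
\end{proof}

If $Y$ is a martingale on $[0,T]$ in a Brownian filtration, then
$Y(t)\to Y(T)$ almost surely as $t\uparrow T$, and \eqref{eq:mrt} extends
to $t=T$. The passage to square-integrable stochastic integrals in
\cite[Section~5.2]{CF13} rests on this corollary, the It\^o isometry and a
density argument, and we do not repeat it.

\begin{thebibliography}{99}

\bibitem{billingsley}
Billingsley, P. (1999).
\emph{Convergence of Probability Measures}, 2nd ed. Wiley, New York.

\bibitem{BT}
Bouchard, B. and Tan, X. (2019).
Understanding the dual formulation for the hedging of path-dependent
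options with price impact. arXiv:1912.03946.

\bibitem{CF10}
Cont, R. and Fourni\'e, D.-A. (2010).
Change of variable formulas for non-anticipative functionals on path space.
\emph{J. Funct. Anal.} \textbf{259} 1043--1072. arXiv:1004.1380.

\bibitem{CF13}
Cont, R. and Fourni\'e, D.-A. (2013).
Functional It\^o calculus and stochastic integral representation of
martingales. \emph{Ann. Probab.} \textbf{41} 109--133. arXiv:1002.2446.

\bibitem{dupire}
Dupire, B. (2009).
Functional It\^o calculus. Bloomberg Portfolio Research Paper 2009-04.

\bibitem{follmer}
F\"ollmer, H. (1981).
Calcul d'It\^o sans probabilit\'es. In \emph{S\'eminaire de
Probabilit\'es XV}. \emph{Lecture Notes in Math.} \textbf{850} 143--150.
Springer, Berlin.

\bibitem{LSS}
Levental, S., Schroder, M. and Sinha, S. (2013).
A simple proof of functional It\^o's lemma for semimartingales with an
application. \emph{Statist. Probab. Lett.} \textbf{83} 2019--2026.

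\bibitem{MT}
Mania, M. and Tevzadze, R. (2019).
On change of variable formulas for non-anticipative functionals.
arXiv:1903.11571.

\bibitem{meyer}
Meyer, P.-A. (1976).
Un cours sur les int\'egrales stochastiques. In \emph{S\'eminaire de
Probabilit\'es X}. \emph{Lecture Notes in Math.} \textbf{511} 245--400.
Springer, Berlin.

\bibitem{oberhauser}
Oberhauser, H. (2012).
An extension of the functional It\^o formula under a family of
non-dominated measures. arXiv:1212.1414.

\bibitem{protter}
Protter, P. E. (2005).
\emph{Stochastic Integration and Differential Equations}, 2nd ed.
Springer, Berlin.

\end{thebibliography}

\end{document}
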